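\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.4in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\hot}{\mathbin{\hat{\otimes}_2}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Hilbertian Frobenius algebras without spectral theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Poinsot, the Jacobson radical of a commutative Hilbertian Frobenius algebra is its annihilator, and its orthogonal complement is a closed ideal with the group-like elements as an orthogonal basis. This note gives a short, self-contained proof. It rests on one observation: a vector at which a non-zero quartic form $x\mapsto\ip{x^4}{a}$ has largest modulus on the unit ball spans an ideal. This follows from the equality case of the Cauchy--Schwarz inequality, so that neither Gelfand theory nor any spectral theorem is needed. The criteria for semisimplicity, the classification by bounded orthogonal sets and the duality with weighted pointed sets are then read off from an explicit formula for the product.
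\end{abstract}

\section*{Introduction}

An orthogonal basis of a Hilbert space can be recovered from the linear map which sends each basis vector $g$ to $g\otimes g$. Coecke, Pavlovi\'c and Vicary~\cite{CPV} showed that, in finite dimension, the maps so obtained are exactly the comultiplications of the commutative $\dagger$-Frobenius monoids. Their proof goes through the spectral theorem for commutative $C^*$-algebras. In infinite dimension the unit has to be given up. Abramsky and Heunen~\cite{AH} compared the resulting structures with the $H^*$-algebras of Ambrose~\cite{Ambrose}, and left open whether those with an isometric comultiplication always come from an orthonormal basis.

Poinsot~\cite{Poinsot} answered this question by means of a structure theorem which covers every commutative Hilbertian Frobenius algebra. Such an algebra is the orthogonal direct sum of its Jacobson radical $J$ and of the closed span of its set $G$ of group-like elements. Both summands are ideals and subcoalgebras, and $J$ coincides with the annihilator $A$.

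The proof in~\cite[Section~4]{Poinsot}, which is the only one we know of, belongs to the theory of Banach algebras. Gelfand theory is used to describe $J$ in two ways, as $G^{\perp}$ and as the set of quasi-nilpotent elements. Products of group-like elements are computed modulo $J$, and then exactly, using that a radical has no non-zero idempotent. Multiplication operators are shown to be normal, and $J=A$ follows because the norm of a normal operator is its spectral radius. Results of~\cite{Poinsot2019} on ideals and subcoalgebras complete the argument. Some of these steps can be shortened, but the group-like elements still come from maximal ideals through the Gelfand--Mazur theorem, and it is the spectral radius formula that ensures there are enough of them.

Here the group-like elements are constructed directly. The inclusions
\[
A\subseteq J\subseteq G^{\perp}
\]
are immediate from the definitions, so what has to be found is, for each $u\notin A$, a group-like element not orthogonal to $u$. We get it by maximizing a quartic form, much as one gets an eigenvector of a Hermitian matrix by maximizing a quadratic form. Beyond the definitions, the proof uses the Cauchy--Schwarz inequality and the weak compactness of the unit ball. No separability is assumed.

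Several ingredients have precedents. The computation in Lemma~\ref{lem:commute} is the one by which~\cite{Poinsot} proves normality, carried out with two elements instead of one. The conclusions of Lemma~\ref{lem:grouplike} are in~\cite{CPV,Poinsot}, as is the correspondence between characters and group-like elements. In finite-dimensional real algebras with an invariant inner product, idempotents are commonly produced by maximizing $\ip{x^2}{x}$; see~\cite{Tkachev}. When a tensor is already known to be orthogonally decomposable, its components can be found by maximizing the associated form~\cite[Theorem~4.2]{AGHKT}, and fourth moments play the same role in source separation~\cite{DL}. A finite-dimensional link between such tensors and associativity is established, by algebraic means, in~\cite{BDHR}. The contribution of this note is Proposition~\ref{prop:extremal} and its proof, in which no decomposition is assumed and the dimension is arbitrary.

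The note is arranged in the following way.

Section~\ref{sec:prelim} fixes the definitions and records the two easy inclusions.

Section~\ref{sec:structure} proves the structure theorem (Theorem~\ref{thm:structure}).

Section~\ref{sec:consequences} deduces from it the other principal results of~\cite{Poinsot}, on semisimplicity, on orthogonal sets and on morphisms.

Section~\ref{sec:epilogue} gives a shortcut for readers who are willing to use the spectral theorem for compact operators.

\section{Preliminaries}\label{sec:prelim}

We keep the conventions of~\cite{Poinsot}.
\begin{enumerate}
\item Hilbert spaces are complex, and inner products are linear in the first variable. The Hilbert tensor product is $\hot$, the orthogonal direct sum is $\oplus_2$, and $f^{\dagger}$ is the adjoint of $f$.
\item Algebras are commutative and associative. They need not have a unit.
\item An \emph{orthogonal set} consists of non-zero, pairwise orthogonal vectors. It is an \emph{orthogonal basis} if its span is dense.
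\end{enumerate}

\subsection{Hilbertian Frobenius algebras}

A \emph{Hilbertian algebra} $(H,\mu)$ is a Hilbert space $H$ with a bounded linear map $\mu\colon H\hot H\to H$ such that the product $uv:=\mu(u\otimes v)$ is commutative and associative. We write $M_u$ for the operator $v\mapsto uv$. A closed subspace $V$ is a \emph{subalgebra} if $\mu(V\hot V)\subseteq V$, which is the case for every closed ideal. It is a \emph{subcoalgebra} if $\mu^{\dagger}(V)\subseteq V\hot V$.

The algebra is \emph{Frobenius} if
\[
\mu^{\dagger}\circ\mu=(\mu\hot id)\circ(id\hot\mu^{\dagger})=(id\hot\mu)\circ(\mu^{\dagger}\hot id),
\]
associativity constraints being omitted. On elementary tensors this reads
\begin{equation}\label{eq:frob}
\mu^{\dagger}(uv)=(M_u\hot id)(\mu^{\dagger}v)=(id\hot M_u)(\mu^{\dagger}v),\qquad u,v\in H.
\end{equation}
It is \emph{special} if $\mu\circ\mu^{\dagger}=id$.

\subsection{Annihilator, radical and group-like elements}

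Let $(H,\mu)$ be a Hilbertian algebra. Its \emph{annihilator} is $A:=\{u\in H: M_u=0\}$. An ideal $I$ is \emph{modular} if there is $c\in H$ with $u-uc\in I$ for all $u\in H$. The \emph{Jacobson radical} $J$ is the intersection of the maximal modular ideals, with $J=H$ if there are none. The algebra is \emph{semisimple} if $J=0$.

A vector $g\neq0$ is \emph{group-like} if $\mu^{\dagger}g=g\otimes g$, and $G$ denotes the set of these vectors. Pairing with $u\otimes v$ shows that a non-zero $g$ is group-like exactly when
\begin{equation}\label{eq:character}
\ip{uv}{g}=\ip{u}{g}\ip{v}{g}\qquad\text{for all }u,v\in H.
\end{equation}

\begin{lemma}\label{lem:easy}
$A\subseteq J\subseteq G^{\perp}$.
\end{lemma}
\begin{proof}
If $u\in A$, then $u=u-uc$ for every $c$, so $u$ lies in every modular ideal. If $g\in G$, then by~\eqref{eq:character} the hyperplane $g^{\perp}$ is the kernel of an algebra map onto $\C$. It is therefore a maximal modular ideal.
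\end{proof}

\section{The structure of Hilbertian Frobenius algebras}\label{sec:structure}

Throughout this section $(H,\mu)$ is a Hilbertian Frobenius algebra.

\subsection{Multiplication operators}

A \emph{multiplier} is a bounded operator $S$ on $H$ which commutes with every $M_v$. By commutativity, this means that $S(vw)=v(Sw)=(Sv)w$ for all $v,w$. The multipliers form a vector space which contains $id$ and every $M_u$.

\begin{lemma}\label{lem:commute}
Every $M_u^{\dagger}$ is a multiplier. Moreover, $uv\neq0$ implies $uv^2\neq0$.
\end{lemma}
\begin{proof}
For $u,v,w,z\in H$, Eq.~\eqref{eq:frob} gives
\[
\ip{M_vw}{M_uz}=\ip{\mu^{\dagger}(vw)}{z\otimes u}=\ip{\mu^{\dagger}w}{M_v^{\dagger}z\otimes u}=\ip{w}{M_uM_v^{\dagger}z},
\]
that is, $M_u^{\dagger}M_v=M_vM_u^{\dagger}$. In particular $\|M_v^{\dagger}x\|=\|M_vx\|$ for all $x$. Hence $\|uv\|^2=\ip{M_v^{\dagger}(uv)}{u}\leq\|uv^2\|\,\|u\|$.
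\end{proof}

\begin{lemma}\label{lem:grouplike}
For $g\in G$ and $u\in H$ one has $ug=\ip{u}{g}g$. The set $G$ is orthogonal, and $\|g\|\leq\|\mu\|$ for all $g\in G$.
\end{lemma}
\begin{proof}
Eq.~\eqref{eq:frob} with $v=g$ gives $ug\otimes g=g\otimes ug$. So $ug$ is a multiple of $g$, and the coefficient is $\ip{u}{g}$ by~\eqref{eq:character}. For $g,h\in G$ it follows that $\ip{h}{g}g=gh=\ip{g}{h}h$. If $\ip{g}{h}\neq0$, then $h=\lambda g$ with $\lambda\neq0$, and applying $\mu^{\dagger}$ gives $\lambda^2=\lambda$, so $h=g$. Finally $\|g\|^2=\|\mu^{\dagger}g\|\leq\|\mu\|\,\|g\|$.
\end{proof}

\subsection{An extremal problem}

The choice of exponent below is explained by $\C^2$ with the pointwise product. On its unit ball, $|x_1^4+x_2^4|$ is largest only on the two axes, which are ideals. In contrast, $|x_1^2+x_2^2|$ is largest at every real unit vector.

\begin{proposition}\label{prop:extremal}
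Let $a\in H$, and assume that $f(x):=\ip{x^4}{a}$ is not identically zero. Then $|f|$ attains its maximum over the closed unit ball, at some unit vector $e$, and $\C e$ is an ideal.
\end{proposition}
\begin{proof}
One has $f(x)=\ip{x\otimes x\otimes x\otimes x}{\tau}$, where $\tau:=(\mu^{\dagger}\hot\mu^{\dagger})(\mu^{\dagger}a)$. Approximating $\tau$ by finite sums of elementary tensors shows that, on the unit ball, $f$ is a uniform limit of weakly continuous functions. The ball is weakly compact, so $|f|$ attains its maximum at some $e$, and $\|e\|=1$ by homogeneity. After multiplying $a$ by a non-zero scalar we may assume that
\[
f(e)=1\qquad\text{and}\qquad|f(x)|\leq\|x\|^4\quad\text{for all }x\in H.
\]

The first-order condition at $e$ is
\begin{equation}\label{eq:lagrange}
\ip{e^3w}{a}=\ip{w}{e}\qquad\text{for all }w\in H.
\end{equation}
Indeed, this holds for $w=e$. For $w\perp e$, put $c:=\ip{e^3w}{a}$. As the real number $t$ tends to $0$, we have $f(e+t\bar cw)=1+4t|c|^2+O(t^2)$ and $\|e+t\bar cw\|^4=1+O(t^2)$. This forces $c=0$.

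Now let $S$ be a self-adjoint multiplier. Since $S$ may be moved from one factor of a product to another, $(Se)^4=e^3\,(S^4e)$. So, by~\eqref{eq:lagrange},
\[
\|S^2e\|^2=\ip{S^4e}{e}=f(Se)\leq\|Se\|^4=\ip{S^2e}{e}^2.
\]
Thus equality holds in the Cauchy--Schwarz inequality for $S^2e$ and $e$, and $S^2e\in\C e$. The same applies to $S+id$, whence $2Se=(S+id)^2e-S^2e-e\in\C e$.

For $w\in H$, the operators $M_w+M_w^{\dagger}$ and $i(M_w-M_w^{\dagger})$ are self-adjoint multipliers by Lemma~\ref{lem:commute}. As $M_w$ is a linear combination of them, $we\in\C e$.
\end{proof}

\subsection{The structure theorem}

\begin{theorem}[Poinsot]\label{thm:structure}
Let $(H,\mu)$ be a commutative Hilbertian Frobenius algebra. Then
\[
J=A=G^{\perp}=\ker\mu^{\dagger}.
\]
In the decomposition $H=J\oplus_2J^{\perp}$, each summand is a closed ideal, a subalgebra and a subcoalgebra. The set $G$ is an orthogonal basis of $J^{\perp}$, and
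\begin{equation}\label{eq:product}
uv=\sum_{g\in G}\ip{u}{g}\ip{v}{g}\frac{g}{\|g\|^2},\qquad u,v\in H.
\end{equation}
\end{theorem}
\begin{proof}
Let $u\notin A$, and choose $v$ with $uv\neq0$. Applying Lemma~\ref{lem:commute} twice gives $uv^4\neq0$. So the form
\[
f(x):=\ip{ux^4}{uv^4}=\ip{x^4}{M_u^{\dagger}(uv^4)}
\]
does not vanish at $v$. Let $e$ be given by Proposition~\ref{prop:extremal}. Since $f(e)\neq0$, we have $ue\neq0$. Since $\C e$ is an ideal, $we=\chi(w)e$ for all $w\in H$, where $\chi(w)=\ip{we}{e}=\ip{w}{g}$ with $g:=M_e^{\dagger}e$. The functional $\chi$ is multiplicative by associativity, and $\chi(u)\neq0$. By~\eqref{eq:character}, $g$ is a group-like element which is not orthogonal to $u$. This proves $G^{\perp}\subseteq A$, and Lemma~\ref{lem:easy} gives $A=J=G^{\perp}$.

It follows that $J$ is closed and that $J^{\perp}$ is the closed span of $G$. By Lemma~\ref{lem:grouplike}, $G$ is an orthogonal basis of $J^{\perp}$. Any $u\in H$ thus differs from $\sum_g\ip{u}{g}g/\|g\|^2$ by an element of $A$. Multiplying by $v$ and using $vg=\ip{v}{g}g$ yields~\eqref{eq:product}.

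By~\eqref{eq:product} all products lie in $J^{\perp}$, and among them are the vectors $g^2=\|g\|^2g$. So the range of $\mu$ has closure $J^{\perp}$. Consequently $J^{\perp}$ is an ideal and $\ker\mu^{\dagger}=J$. The latter makes $J$ a subcoalgebra, and $J=A$ is clearly an ideal. Lastly $J^{\perp}$ is a subcoalgebra, because $\mu^{\dagger}g=g\otimes g$ for $g\in G$.
\end{proof}

\section{Some consequences}\label{sec:consequences}

The statements in this section are due to Poinsot~\cite[Sections~4.3, 5.2, 6 and~7]{Poinsot}. We include their proofs to show that they need no further tools.

\subsection{Semisimplicity}

\begin{corollary}\label{cor:semisimple}
For a Hilbertian Frobenius algebra $(H,\mu)$, the following conditions are equivalent.
\begin{enumerate}
\item $(H,\mu)$ is semisimple.
\item The map $u\mapsto M_u$ is injective.
\item The range of $\mu$ is dense.
\item $\mu^{\dagger}$ is injective.
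\item $\mu\circ\mu^{\dagger}$ is injective.
\end{enumerate}
They hold whenever the algebra is special or has a unit.
\end{corollary}
\begin{proof}
The five conditions express the vanishing of $J$, $A$, $(\operatorname{ran}\mu)^{\perp}$, $\ker\mu^{\dagger}$ and $\ker(\mu\circ\mu^{\dagger})$ respectively. The last three spaces are equal for any bounded operator $\mu$, and they equal the first two by Theorem~\ref{thm:structure}. A special algebra satisfies the fifth condition, and a unital one satisfies the second.
\end{proof}

\subsection{Orthogonal sets}

\begin{corollary}\label{cor:dictionary}
Let $H$ be a Hilbert space. The map $\mu\mapsto G$ is a bijection from the Hilbertian Frobenius structures on $H$ onto the norm-bounded orthogonal subsets of $H$. Under this bijection:
\begin{enumerate}
\item $\mu=0$ if and only if $G$ is empty;
\item $(H,\mu)$ is semisimple if and only if $G$ is an orthogonal basis;
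\item $\mu^{\dagger}$ is a partial isometry if and only if $G$ is orthonormal;
\item $(H,\mu)$ is special if and only if $G$ is an orthonormal basis.
\end{enumerate}
\end{corollary}
\begin{proof}
The map is well defined by Lemma~\ref{lem:grouplike} and injective by~\eqref{eq:product}. Given a bounded orthogonal set $X$, put
\[
\Delta u:=\sum_{x\in X}\ip{u}{x}\frac{x\otimes x}{\|x\|^2}.
\]
Then $\|\Delta u\|^2=\sum_x|\ip{u}{x}|^2$, so $\Delta$ is bounded by Bessel's inequality. The product defined by $\mu:=\Delta^{\dagger}$ is~\eqref{eq:product} with $X$ in place of $G$, and it is commutative and associative. All three members of~\eqref{eq:frob} equal $\sum_x\ip{u}{x}\ip{v}{x}\,x\otimes x/\|x\|^2$, so $(H,\mu)$ is Frobenius. Clearly $X\subseteq G$. An element $g$ of $G\setminus X$ would be orthogonal to $X$ by Lemma~\ref{lem:grouplike}, and then $g\otimes g=\Delta g=0$, which is absurd. So $G=X$.

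The first two items are contained in Theorem~\ref{thm:structure}. For the other two, note that $\mu\circ\mu^{\dagger}$ vanishes on $G^{\perp}$ and sends $g\in G$ to $\|g\|^2g$, and that $\mu^{\dagger}$ is a partial isometry exactly when $\mu\circ\mu^{\dagger}$ is a projection.
\end{proof}

\subsection{Weighted pointed sets}

An object of the category $\mathbf{WSet}_{\bullet}$ is a pointed set $(X,x_0)$ with a weight $\alpha\colon X\setminus\{x_0\}\to\mathbb{R}$ which is bounded below by a positive constant. A morphism $\varphi\colon(X,x_0,\alpha)\to(Y,y_0,\beta)$ is a pointed map such that, for some constant $C$,
\begin{equation}\label{eq:weights}
\sum_{x\in\varphi^{-1}(y)}\alpha(x)\leq C\beta(y)\qquad\text{for all }y\neq y_0.
\end{equation}
These fibres are then finite. Let $\ell^2_{\bullet}(X)$ be the space of functions $u\colon X\to\C$ with $u(x_0)=0$ and $\|u\|^2:=\sum_{x\neq x_0}\alpha(x)|u(x)|^2<\infty$, under the pointwise product. For a Hilbert space $K$, extend the product to $\ell^2_{\bullet}(X)\oplus_2K$ by letting $K$ annihilate everything. This is the Frobenius algebra which Corollary~\ref{cor:dictionary} attaches to the bounded orthogonal set $\{\delta_x/\alpha(x):x\neq x_0\}$, where $\delta_x$ is the indicator function of $\{x\}$. Its radical is $K$. By~\eqref{eq:character}, its bounded multiplicative functionals are the evaluations of the first component at the points of $X$, with $x_0$ giving the zero functional.

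\begin{corollary}
The functor $(X,K)\mapsto\ell^2_{\bullet}(X)\oplus_2K$, $(\varphi,T)\mapsto(-\circ\varphi)\oplus T$, is an equivalence from $\mathbf{WSet}_{\bullet}^{\mathsf{op}}\times\mathbf{Hilb}$ to the category of Hilbertian Frobenius algebras and bounded algebra maps. It restricts to an equivalence between $\mathbf{WSet}_{\bullet}^{\mathsf{op}}$ and the semisimple algebras.
\end{corollary}
\begin{proof}
For a pointed map $\varphi\colon X\to Y$ and $u\in\ell^2_{\bullet}(Y)$,
\[
\|u\circ\varphi\|^2=\sum_{y\neq y_0}|u(y)|^2\sum_{x\in\varphi^{-1}(y)}\alpha(x).
\]
So $-\circ\varphi$ is a bounded operator exactly when~\eqref{eq:weights} holds, and the functor is well defined. By Theorem~\ref{thm:structure}, each Frobenius algebra is unitarily isomorphic to $\ell^2_{\bullet}(G\cup\{0\})\oplus_2J$, with base point $0$ and weight $g\mapsto\|g\|^{-2}$. The isomorphism sends $u$ to the function $\ip{u}{\cdot}$ together with the projection of $u$ on $J$.

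Let $F\colon\ell^2_{\bullet}(Y)\oplus_2L\to\ell^2_{\bullet}(X)\oplus_2K$ be a bounded algebra map. It sends products to products, and hence $\ell^2_{\bullet}(Y)$ into $\ell^2_{\bullet}(X)$. The composite of $F$ with evaluation at $x\in X$ is a bounded multiplicative functional, so it is the evaluation at a unique point $\varphi(x)\in Y$. In particular it vanishes on $L$, so $F(L)\subseteq K$. Thus $F=(-\circ\varphi)\oplus T$ for a unique pair $(\varphi,T)$, and the functor is full and faithful. The semisimple algebras are those with $K=0$.
\end{proof}

In the semisimple case, $G$ may be replaced by the set of minimal ideals, as is done in~\cite{Poinsot}. Indeed, a non-zero ideal contains some $u\neq0$, and therefore a non-zero vector $ug=\ip{u}{g}g$ with $g\in G$. So the minimal ideals are the lines $\C g$.

\section{Epilogue: a shortcut through compact operators}\label{sec:epilogue}

Proposition~\ref{prop:extremal} was used only to find, for $u\notin A$, a unit vector $e$ which spans an ideal and satisfies $ue\neq0$. If the spectral theorem for compact self-adjoint operators is granted, such a vector can also be obtained as follows. Let $(b_i)$ be an orthonormal basis of $H$. By commutativity and Lemma~\ref{lem:commute},
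\[
\sum_i\|M_ub_i\|^2=\sum_i\|M_{b_i}u\|^2=\sum_i\|M_{b_i}^{\dagger}u\|^2=\sum_{i,j}|\ip{u}{b_ib_j}|^2=\|\mu^{\dagger}u\|^2.
\]
So $M_u$ is Hilbert--Schmidt, and the non-zero positive compact operator $M_u^{\dagger}M_u$ has a positive eigenvalue, whose eigenspace $V$ is finite-dimensional. As $M_u^{\dagger}M_u$ is a multiplier, $V$ is stable under every $M_w$. These operators commute with one another, so they have a common unit eigenvector $e\in V$. Then $\C e$ is an ideal, and $ue\neq0$ because the eigenvalue is positive.

\begin{thebibliography}{9}

\bibitem{AH} S.~Abramsky and C.~Heunen, $H^*$-algebras and nonunital Frobenius algebras: first steps in infinite-dimensional categorical quantum mechanics, \emph{Proc. Sympos. Appl. Math.} 71 (2012), 1--24. arXiv:1011.6123.

\bibitem{Ambrose} W.~Ambrose, Structure theorems for a special class of Banach algebras, \emph{Trans. Amer. Math. Soc.} 57 (1945), 364--386.

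\bibitem{AGHKT} A.~Anandkumar, R.~Ge, D.~Hsu, S.~M.~Kakade and M.~Telgarsky, Tensor decompositions for learning latent variable models, \emph{J. Mach. Learn. Res.} 15 (2014), 2773--2832. arXiv:1210.7559.

\bibitem{BDHR} A.~Boralevi, J.~Draisma, E.~Horobe\c{t} and E.~Robeva, Orthogonal and unitary tensor decomposition from an algebraic perspective, \emph{Israel J. Math.} 222 (2017), 223--260. arXiv:1512.08031.

\bibitem{CPV} B.~Coecke, D.~Pavlovi\'c and J.~Vicary, A new description of orthogonal bases, \emph{Math. Structures Comput. Sci.} 23 (2013), 555--567. arXiv:0810.0812.

\bibitem{DL} N.~Delfosse and P.~Loubaton, Adaptive blind separation of independent sources: a deflation approach, \emph{Signal Processing} 45 (1995), 59--83.

\bibitem{Poinsot2019} L.~Poinsot, Hilbertian (function) algebras, \emph{Comm. Algebra} 48 (2020).

\bibitem{Poinsot} L.~Poinsot, Hilbertian Frobenius algebras, arXiv:2003.04149 (2020).

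\bibitem{Tkachev} V.~G.~Tkachev, On an extremal property of Jordan algebras of Clifford type, arXiv:1801.05724 (2018).

\end{thebibliography}

\end{document}
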